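\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\dd{\mathrm{d}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Ind{\mathbf{1}}
\newcommand\ah{\hat{a}}
\DeclareMathOperator{\tRe}{Re}

\title{Optimal stopping of the omega-killed stable process: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
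\maketitle

\begin{abstract}
  We give a short solution of the optimal stopping problem of van Schaik, Watson
  and Xu, in which a stable process is killed at rate $k|x|^{-\alpha}$ while it is
  negative. The proof rests on one family of martingales and on the scaling of the
  overall supremum. It shows that their main theorem is false as printed: the
  stopping regions have the stated form, but the constants are different.
  We prove the corrected theorem for all parameters, including the two critical
  cases. The same argument proves the original statement, with its original
  constants, for a different killing mechanism.

  \medskip
  {\small\noindent\emph{2020 Mathematics Subject Classification.} 60G40, 60G51, 60G52.}
\end{abstract}

\section{Introduction}

Let $X$ be a strictly stable process with two-sided jumps, index $\alpha\in(0,2)$
and positivity parameter $\rho=1-\hat\rho$, started from $x$ under $\PP_x$.
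For any complex $z$, let $x_+^z$ equal $x^z$ if $x>0$ and $0$ otherwise, and put
$x_-^z=(-x)_+^z$. Given $k>0$, we kill $X$ at rate
\[
  \omega(x)=k\,x_-^{-\alpha}.
\]
We write $T$ for the time of killing, $X^\dag_t=X_t\Ind_{\{t<T\}}$ and
$X^\dag_\infty=0$. For $r\neq0$ and $K>0$, the problem is to find
\begin{equation}\label{e:problem}
  v(x)=\sup_\tau\EE_x\bigl[g(X^\dag_\tau)\bigr],
  \qquad g(x)=(x_+^r-K)^+ .
\end{equation}
Here $\tau$ runs over the $[0,\infty]$-valued stopping times of
$(\mathscr F_t)_{t\ge0}$, the naturally enlarged filtration of $X^\dag$.

This problem is due to van Schaik, Watson and Xu \cite{SWX}. They remove the negative
parts of the path, identify the Lamperti transform of what remains with a double
hypergeometric Lévy process, and apply a theorem of Mordecki \cite{ME}.
To carry the solution back to $X^\dag$, they use general optimal stopping theory,
the semicontinuity of $v$ and, when $r<0$, the Riesz--Bogdan--\.Zak transformation.
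We solve the problem for $X^\dag$ directly. In outline, the result is the following.

\begin{theorem}\label{t:main}
  The equation
  \begin{equation}\label{e:roots}
    \pi k\sin\pi(\alpha\hat\rho-z)
    =\Gamma(\alpha-z)\Gamma(1+z)\sin\pi z\,\sin\pi(\alpha-z)
  \end{equation}
  has exactly two solutions in $(\alpha\hat\rho-1,\alpha\hat\rho)$. They satisfy
  $\delta_-<\min(0,\alpha-1)$ and $\delta_+>\max(0,\alpha-1)$. Let $x\ne0$.
  \begin{enumerate}
    \item If $0<r<\delta_+$, then $\inf\{t\ge0:X_t\ge b^*\}$ is optimal in \eqref{e:problem}.
    \item If $\delta_-<r<0$, then $\inf\{t\ge0:0<X_t\le1/b^*\}$ is optimal in \eqref{e:problem}.
    \item If $r<\delta_-$ or $r>\delta_+$, then $v(x)=\infty$.
  \end{enumerate}
  In (i) and (ii), $b^*=(Km)^{1/|r|}$, where $m$ is given by the explicit
  integral \eqref{e:m}.
\end{theorem}

Theorem~\ref{t:full} adds the value function and settles the cases $r=\delta_\pm$.

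Theorem~\ref{t:main} differs from the main theorem of \cite{SWX}, and it has to:
\emph{that theorem is false as printed}. (We refer throughout to the arXiv version.)
It has $\delta$ and $\alpha-1-\delta$ in place of $\delta_+$ and $\delta_-$, and its
full form gives closed expressions for $\delta$ and $b^*$.
When $\rho=1/2$, the outline statement is true and is exactly our
Theorem~\ref{t:main}. When $\rho\ne1/2$, it fails for every choice of $\delta$
(Corollary~\ref{c:sym}). The closed expressions fail already for the Cauchy process
(Example~\ref{x:cauchy}). They are correct if the clock is replaced by an independent
coin toss at each jump below zero, and our proof covers that model as well
(Theorem~\ref{t:coin}).

The proof has two steps. First, we combine $x_+^z$ and $x_-^z$ into a function which
is harmonic for $X^\dag$ on the negative half-line. The resulting martingales give the
critical exponents and every estimate we need. Second, scaling shows that the expected
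future supremum of $(X^\dag)_+^r$, seen from a positive state, is a constant $m$ times
its present value. This solves \eqref{e:problem} in a few lines, for both signs of $r$
and of $x$ at once. None of the results of \cite{SWX} is used, nor are the double
hypergeometric class, the Riesz--Bogdan--\.Zak transformation or any theorem on
optimal stopping. Apart from basic stochastic calculus and the strong Markov property,
we quote only Spitzer's identity, and only to evaluate $m$.

The ingredients have a history. Killing by an omega-clock goes back to Albrecher, Gerber
and Shiu \cite{AGS}, and Rodosthenous and Zhang \cite{RZ} studied optimal stopping
under such a clock for spectrally negative processes. Our second step is the
expected supremum method, which Darling, Liggett and Taylor \cite{DLT} devised for
random walks. It was extended to Lévy processes in \cite{ME}, and to strong Markov
processes by Christensen, Salminen and Ta \cite{CST}. The coefficients in
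Lemma~\ref{l:powers} form the known matrix exponent of the Lamperti--Kiu
representation of $X$ \cite{CPR,KKPW}, and it is observed in \cite[\S5]{SWX} that the
clock becomes a constant killing rate in one state of that representation. Our first step
amounts to taking a Schur complement of the killed matrix. Power functions play a
similar part in the study of Hardy potentials; see, for example, \cite{JM}.
Our time change is the composition, used in \cite{SWX}, of path censoring \cite{KPW}
with Lamperti's transformation \cite{Lam}. Formula \eqref{e:m} is of the type found by
Baxter and Donsker \cite{BD}.

Section~\ref{s:mart} constructs the martingales and locates $\delta_\pm$, and
Section~\ref{s:sup} computes $m$. Section~\ref{s:sol} solves the stopping problem and
compares the answer with that of \cite{SWX}. Section~\ref{s:variant} treats the
coin-tossing model.

\section{The killed stable process and its martingales}\label{s:mart}

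Write $a=\alpha\rho$ and $\ah=\alpha\hat\rho$. Our parameter set and normalisation are
those of \cite{SWX}: we have $a,\ah\in(0,1)$, with $\rho=1/2$ if $\alpha=1$, and the
Lévy density of $X$ is
\[
  \nu(y)=c_+y_+^{-1-\alpha}+c_-y_-^{-1-\alpha},\qquad
  c_+=\frac{\Gamma(1+\alpha)\sin\pi a}{\pi},\quad
  c_-=\frac{\Gamma(1+\alpha)\sin\pi\ah}{\pi}.
\]
The generator of $X$ is
\[
  Lf(x)=\int_\RR\bigl(f(x+y)-f(x)-yf'(x)\Ind_{\{\alpha>1\}}\bigr)\nu(y)\,\dd y,
\]
read as a principal value when $\alpha=1$. The killing time is
$T=\inf\{t:A_t>\mathrm e_1\}$, where $A_t=\int_0^t\omega(X_{t'})\,\dd t'$ and
$\mathrm e_1$ is an independent standard exponential variable.

Killing in this way preserves the strong Markov property \cite[\S III.3]{BG}.
Because $\omega$ is homogeneous of degree $-\alpha$, it also preserves scaling:
for $c>0$, the process $(cX^\dag_{c^{-\alpha}t})_{t\ge0}$ under $\PP_x$ has the law of
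$X^\dag$ under $\PP_{cx}$.

We start from the action of $L$ on powers. Put $C(z)=\Gamma(\alpha-z)\Gamma(1+z)/\pi$.

\begin{lemma}\label{l:powers}
  For $-1<\tRe z<\alpha$ and $x\neq0$,
  \begin{align*}
    Lx_+^z&=C(z)\bigl[-\sin\pi(\ah-z)\,x_+^{z-\alpha}+\sin\pi a\;x_-^{z-\alpha}\bigr],\\
    Lx_-^z&=C(z)\bigl[\sin\pi\ah\;x_+^{z-\alpha}-\sin\pi(a-z)\,x_-^{z-\alpha}\bigr].
  \end{align*}
\end{lemma}

\begin{proof}
  By reflection and homogeneity, it is enough to check the first identity at $x=\pm1$.
  At $x=-1$, its left side is
  $c_+\int_0^\infty y^z(1+y)^{-1-\alpha}\,\dd y=C(z)\sin\pi a$.

  At $x=1$, suppose that $\alpha\ne1$. By analyticity we may take
  $\lfloor\alpha\rfloor<\tRe z<\alpha$. Integrating by parts, once if $\alpha<1$ and
  twice if $\alpha>1$, leaves two beta integrals, whose sum is
  \[
    \Gamma(-\alpha)\Bigl[c_+\frac{\Gamma(\alpha-z)}{\Gamma(-z)}
      +c_-\frac{\Gamma(1+z)}{\Gamma(1+z-\alpha)}\Bigr]
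    =C(z)\,\frac{\sin\pi a\,\sin\pi z-\sin\pi\ah\,\sin\pi(\alpha-z)}{\sin\pi\alpha}.
  \]
  Since $a+\ah=\alpha$, the last fraction is $-\sin\pi(\ah-z)$. The case $\alpha=1$
  follows by letting $\alpha\to1$ with $\rho=1/2$, after pairing the jumps $y$ and $-y$.
\end{proof}

Define
\begin{equation}\label{e:defs}
  \begin{gathered}
    D(z)=k+C(z)\sin\pi(a-z),\qquad \gamma(z)=\frac{C(z)\sin\pi a}{D(z)},\\
    h_z(x)=x_+^z+\gamma(z)x_-^z,\qquad
    \psi(z)=C(z)\bigl[\sin\pi(\ah-z)-\gamma(z)\sin\pi\ah\bigr].
  \end{gathered}
\end{equation}
The coefficient $\gamma(z)$ is chosen to cancel the terms in $x_-^{z-\alpha}$, so that
Lemma~\ref{l:powers} gives
\begin{equation}\label{e:key}
  (L-\omega)h_z(x)=-\psi(z)\,x_+^{-\alpha}\,h_z(x),\qquad x\ne0.
\end{equation}

We use these functions when $\tRe z$ lies in $I=\{s\in(-1,\alpha):D(s)>0\}$.
The quantity $k-D(z)$ is the value of $Lx_-^z$ at $-1$. For $y>0$, the map
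$s\mapsto y^s$ is convex and $\tRe y^z\le y^{\tRe z}$. The integral defining $L$
therefore shows that $D$ is concave on $(-1,\alpha)$ and that
$\tRe D(z)\ge D(\tRe z)$. In particular, $D(z)\ne0$ when $\tRe z\in I$.
Moreover, $D\ge k$ on $[a-1,a]$, and $D\to-\infty$ at $-1$ and at $\alpha$.
So $I$ is an open interval containing $0$ and $\alpha-1$, on which $\gamma>0$,
and at both of its ends $\gamma\to\infty$ and $\psi\to-\infty$.
Finally, the product-to-sum formula gives
\begin{equation}\label{e:psiD}
  \begin{split}
    \frac{\psi(z)D(z)}{C(z)}
    &=D(z)\sin\pi(\ah-z)-C(z)\sin\pi a\,\sin\pi\ah\\
    &=k\sin\pi(\ah-z)-C(z)\sin\pi z\,\sin\pi(\alpha-z),
  \end{split}
\end{equation}
whence $\psi(0)>0$ and $\psi(\alpha-1)>0$.

Identity \eqref{e:key} suggests the time change
\[
  B_t=\int_0^t(X^\dag_{t'})_+^{-\alpha}\,\dd t',\qquad
  \sigma_u=\inf\{t:B_t>u\},\qquad Z_u=X^\dag_{\sigma_u}.
\]

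\begin{proposition}\label{p:mart}
  Let $x\neq0$.
  \begin{enumerate}
    \item $\PP_x$-almost surely, $T<\infty$ and $X$ is bounded away from zero on $[0,T)$.
    \item If $s\in I$ and $\psi(s)\ge0$, then $\EE_x[h_s(X^\dag_\tau)]\le h_s(x)$ for
      every stopping time $\tau$.
    \item If $\tRe z\in I$ and $u\ge0$, then $\EE_x[(Z_u)_+^z]=h_z(x)e^{-u\psi(z)}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For large $n$, let $\eta_n$ be the first time that $|X^\dag|$ leaves $(1/n,n)$.
  It is finite, and $\eta_n\le T$. For $\tRe z\in I$, Dynkin's formula and
  \eqref{e:key} show that
  \[
    N^z_t=e^{\psi(z)B_t}h_z(X^\dag_t),
  \]
  stopped at $\eta_n$, is a martingale. (To justify Dynkin's formula, split $h_z$ into a
  $C^2$ function with compact support in $\RR\setminus\{0\}$ and a function vanishing
  for $1/(2n)\le|y|\le2n$. For the first, use Itô's formula and the fact that
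  $\Ind_{\{T\le t\}}$ has compensator $A_{t\wedge T}$. For the second, use the
  compensation formula for the jumps of $X$; the integrals converge because
  $-1<\tRe z<\alpha$.) For real exponents the martingale is non-negative, so
  \begin{equation}\label{e:super}
    \EE_x[N^s_{\tau\wedge\eta_n}]\le h_s(x)
    \qquad\text{for all $s\in I$ and all stopping times $\tau$.}
  \end{equation}
  We control the position at time $\eta_n$ by neighbouring exponents. If
  $s=\tRe z$, $\epsilon>0$ and $s\pm\epsilon\in I$, then
  \begin{equation}\label{e:neigh}
    |h_z(y)|\le c\,n^{-\epsilon}\bigl(h_{s-\epsilon}(y)+h_{s+\epsilon}(y)\bigr),
    \qquad |y|\notin(1/n,n),
  \end{equation}
  with $c$ independent of $n$ and $y$.

  Take $z=0$, and $\epsilon$ so small that $\psi(\pm\epsilon)>0$. Then
  \eqref{e:super} and \eqref{e:neigh} give $\EE_x[h_0(X^\dag_{\eta_n})]\to0$, and so
  $\PP_x(X^\dag_{\eta_n}\ne0)\to0$. The Lévy measure has no atoms, so $X$ does not jump
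  onto zero. Hence $\eta_n=T$ for all large $n$, almost surely. This proves (i), and
  (ii) follows from \eqref{e:super} by Fatou's lemma.

  By (i) and right-continuity, on $\{\sigma_u<\infty\}$ we have $\sigma_u<T$,
  $B_{\sigma_u}=u$ and $Z_u>0$. Before time $\sigma_u\wedge\eta_n$ the process $N^z$
  is bounded, and at that time it is dominated by a multiple of $N^{\tRe z}$.
  Optional stopping therefore gives
  \[
    h_z(x)=e^{u\psi(z)}\EE_x\bigl[(Z_u)_+^z;\,\sigma_u<\eta_n\bigr]
      +\EE_x\bigl[N^z_{\eta_n};\,\eta_n\le\sigma_u\bigr].
  \]
  In the last term $B_{\eta_n}\le u$, so that term is $O(n^{-\epsilon})$ by
  \eqref{e:neigh} and \eqref{e:super}. Letting $n\to\infty$ proves (iii), by monotone
  convergence for real $z$ and then by dominated convergence for complex $z$.
\end{proof}

\begin{lemma}[Critical exponents]\label{l:roots}
  The function $\psi$ has exactly two zeros in $I$, and they satisfy
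  $\delta_-<\min(0,\alpha-1)$ and $\delta_+>\max(0,\alpha-1)$. It is positive on
  $(\delta_-,\delta_+)$ and negative on $I\setminus[\delta_-,\delta_+]$. These zeros
  are precisely the solutions of \eqref{e:roots} in $(\ah-1,\ah)$.
\end{lemma}

\begin{proof}
  By Hölder's inequality, $\psi(s)=-\log\EE_1[(Z_1)_+^s]$ is concave on $I$. It is
  positive at $0$ and $\alpha-1$ and tends to $-\infty$ at both ends of $I$. This
  proves the first two assertions. By \eqref{e:psiD}, equation \eqref{e:roots} reads
  $D(z)\sin\pi(\ah-z)=C(z)\sin\pi a\,\sin\pi\ah$, and the right side is positive on
  $(-1,\alpha)$. So a solution in $(-1,\alpha)$ belongs to $I$ if and only if
  $\sin\pi(\ah-z)>0$, that is, if and only if $\ah-1<z<\ah$.
\end{proof}

\section{The expected supremum}\label{s:sup}

The solution of \eqref{e:problem} will be written in terms of
\[
  G_t=(X^\dag_t)_+^r,\qquad M=\sup_{t\ge0}G_t,\qquad m=\EE_1[M]\ge1.
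\]
By Proposition~\ref{p:mart}(i), $G$ is right-continuous for either sign of $r$.

To compute $m$ we need Spitzer's identity \cite[Theorem~VI.5]{Ber}. Let $\xi$ be a Lévy
process started from zero, and $\zeta$ an independent exponential time of positive rate.
The identity says that $\sup_{u<\zeta}\xi_u$ is infinitely divisible, with zero drift
and Lévy measure $\int_0^\infty\PP(\xi_u\in\dd y,\,u<\zeta)\,u^{-1}\dd u$ on
$(0,\infty)$. In particular,
\begin{equation}\label{e:spitzer}
  \log\EE\Bigl[\sup_{u<\zeta}e^{\xi_u}\Bigr]
  =\int_0^\infty\EE\bigl[(e^{\xi_u}-1)^+;\,u<\zeta\bigr]\frac{\dd u}{u}.
\end{equation}

\begin{proposition}\label{p:m}
  Let $\delta_-<r<\delta_+$, $r\ne0$. Then $\EE_x[M]<\infty$ for all $x\ne0$.
  For any $\beta>1$ such that $\delta_-<\beta r<\delta_+$,
  \begin{equation}\label{e:m}
    m=\exp\biggl(-\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
      \frac{\log\psi(rw)}{w(w-1)}\,\dd w\biggr),
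  \end{equation}
  where $\psi$ is given by \eqref{e:defs} and the logarithm is the principal one.
\end{proposition}

\begin{proof}
  Let $s$ be whichever of $\delta_\pm$ has the sign of $r$, so that $s/r>1$.
  Proposition~\ref{p:mart}(ii), applied at the first time that $G$ exceeds $y>0$, gives
  \begin{equation}\label{e:tail}
    \PP_x(M>y)\le h_s(x)\,y^{-s/r}.
  \end{equation}
  Hence $\EE_x[M]<\infty$.

  The clock $B$ is invariant under the scaling of $X^\dag$. So, given
  $\mathscr F_{\sigma_u}$ and on $\{Z_u>0\}$, the process $(Z_{u+t}/Z_u)_{t\ge0}$ has
  the law of $Z$ under $\PP_1$. Thus, under $\PP_1$, the right-continuous process
  $\xi=r\log Z$ is a Lévy process killed at rate $\psi(0)>0$. If $X^\dag_t>0$ then
  $\sigma_{B_t}=t$, so $Z$ and $X^\dag$ take the same positive values. The left side
  of \eqref{e:spitzer} is therefore $\log m$.

  For the right side, we use the residue calculation
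  \begin{equation}\label{e:mellin}
    (y-1)^+=\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
    \frac{y_+^w}{w(w-1)}\,\dd w,\qquad y\ge0.
  \end{equation}
  Put $y=(Z_u)_+^r$, take expectations using Proposition~\ref{p:mart}(iii), and
  subtract $e^{-u}$ times the case $y=1$, which is zero. This yields
  \[
    \log m=\int_0^\infty\frac1{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
    \frac{e^{-u\psi(rw)}-e^{-u}}{w(w-1)}\,\dd w\,\frac{\dd u}{u}.
  \]
  Since $\int_0^\infty(e^{-u\lambda}-e^{-u})u^{-1}\dd u=-\log\lambda$ for
  $\tRe\lambda>0$, exchanging the integrals gives \eqref{e:m}.

  To justify the exchange, let $\lambda=\psi(rw)$.
  Proposition~\ref{p:mart}(iii) gives $\tRe\lambda\ge\psi(\beta r)>0$, and Stirling's
  formula gives $\lambda=O(|w|^\alpha)$. Hence
  $|e^{-u\lambda}-e^{-u}|\le\min(2,u|\lambda-1|)\,e^{-u\min(1,\psi(\beta r))}$, and the
  integral of this bound against $\dd u/u$ is $O(\log(2+|w|))$.
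\end{proof}

\section{Solution of the stopping problem}\label{s:sol}

\subsection{The value function and the optimal rule}

We can now state and prove the complete result.

\begin{theorem}\label{t:full}
  Let $x\neq0$ and $r\ne0$.
  \begin{enumerate}
    \item If $\delta_-<r<\delta_+$, then $\tau^*=\inf\{t\ge0:G_t\ge Km\}$ is optimal, and
      \[
        v(x)=\EE_x\bigl[(M/m-K)^+\bigr]<\infty.
      \]
      For $x>0$, this equals $m^{-1}\EE_1[(x^rM-Km)^+]$.
    \item If $r=\delta_-$ or $r=\delta_+$, then $v(x)=h_r(x)<\infty$, and no stopping
      time is optimal.
    \item If $r<\delta_-$ or $r>\delta_+$, then $v(x)=\infty$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (i) For a stopping time $\tau$, let $M_\tau=\sup_{t\ge\tau}G_t\le M$. By the strong
  Markov property and scaling, $\EE_x[M_\tau\mid\mathscr F_\tau]=mG_\tau$ on
  $\{G_\tau>0\}$. Consequently,
  \[
    \EE_x[g(X^\dag_\tau)]
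    =\EE_x[G_\tau-K;\,G_\tau\ge K]
    =\EE_x[M_\tau/m-K;\,G_\tau\ge K]
    \le\EE_x[(M/m-K)^+].
  \]
  Equality holds for $\tau^*$. Indeed, if $\tau^*<\infty$ then
  $M=M_{\tau^*}\ge G_{\tau^*}\ge Km\ge K$, and if $\tau^*=\infty$ then $G_{\tau^*}=0$
  and $M\le Km$. The expression for $x>0$ follows by scaling.

  (ii) For any $r$, stopping at $\sigma_u$ and using Proposition~\ref{p:mart}(iii) with
  $z=0$ gives
  \begin{equation}\label{e:lower}
    v(x)\ge\EE_x[(Z_u)_+^r]-Kh_0(x)e^{-u\psi(0)}.
  \end{equation}
  If $r=\delta_\pm$, the right side tends to $h_r(x)>0$ as $u\to\infty$. On the other
  hand, $g\le h_r$, with strict inequality wherever $g>0$. By
  Proposition~\ref{p:mart}(ii), every stopping time earns strictly less than $h_r(x)$.

  (iii) By Lemma~\ref{l:roots}, there is $s\in I$ with $r/s>1$ and $\psi(s)<0$.
  Jensen's inequality gives
  $\EE_x[(Z_u)_+^r]\ge(h_s(x)e^{-u\psi(s)})^{r/s}\to\infty$, and \eqref{e:lower}
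  finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $b^*=(Km)^{1/|r|}$. For $t<T$, the condition $G_t\ge Km$ means $X_t\ge b^*$ if
  $r>0$, and $0<X_t\le1/b^*$ if $r<0$. From time $T$ onwards every rule earns zero.
  The theorem now follows from Lemma~\ref{l:roots}, Proposition~\ref{p:m} and
  Theorem~\ref{t:full}.
\end{proof}

\begin{remark}
  In case (i) of Theorem~\ref{t:full}, $v$ has an integral expression on both
  half-lines. Conditioning at $\sigma_0$ gives $\EE_x[M_+^w]=h_{rw}(x)\EE_1[M^w]$ for
  $0<\tRe w<\beta$. So, by \eqref{e:mellin}, for $1<\beta'<\beta$,
  \[
    v(x)=\frac K{2\pi i}\int_{\beta'-i\infty}^{\beta'+i\infty}
    \frac{h_{rw}(x)\,\EE_1[M^w]}{(Km)^w\,w(w-1)}\,\dd w,
    \quad
    \EE_1[M^w]=\exp\biggl(-\frac w{2\pi i}\int_{\beta-i\infty}^{\beta+i\infty}
    \frac{\log\psi(rz)}{z(z-w)}\,\dd z\biggr).
  \]
  For real $w$, the second formula is \eqref{e:m} with $rw$ in place of $r$. It extends
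  to complex $w$ by analyticity.
\end{remark}

\subsection{Comparison with the earlier statement}

The main theorem of \cite{SWX} asserts that, for some $\delta>\max(0,\alpha-1)$,
a first entrance time is optimal when $\alpha-1-\delta<r<\delta$, while $v=\infty$ when
$r\notin[\alpha-1-\delta,\delta]$. Its full form \cite[\S4]{SWX} takes
$p=k/(k+c_+/\alpha)$ and
\begin{equation}\label{e:olddelta}
  \delta=\frac\alpha2-\frac1{2\pi}\arccos\bigl(p\cos\pi(a-\ah)+(1-p)\cos\pi\alpha\bigr).
\end{equation}
It gives the threshold as $b^*=(Km)^{1/|r|}$, with
\begin{equation}\label{e:oldm}
  m=\frac{\kappa(0)}{\kappa(-r)}\quad(r>0),\qquad
  m=\frac{\hat\kappa(0)}{\hat\kappa(r)}\quad(r<0),
\end{equation}
where
\[
  \kappa(z)=\frac{\Gamma(a+z)\Gamma(\alpha+z)}{\Gamma(\delta+z)\Gamma(\alpha-\delta+z)},
  \qquad
  \hat\kappa(z)=\frac{\Gamma(1-a+z)\Gamma(1+z)}
  {\Gamma(\delta+1-\alpha+z)\Gamma(1-\delta+z)}.
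\]

\begin{corollary}\label{c:sym}
  A number $\delta$ with the asserted properties exists if and only if $\rho=1/2$.
\end{corollary}

\begin{proof}
  At $r=\delta_\pm$ the value is finite and no optimal time exists. So the assertion
  holds if and only if $\delta=\delta_+$ and $\alpha-1-\delta=\delta_-$.
  The substitution $z\mapsto\alpha-1-z$ preserves the right side of \eqref{e:roots}
  and changes the left side into $\pi k\sin\pi(a-z)$. If $\rho=1/2$, it also preserves
  $(\ah-1,\ah)$, and so it exchanges the two roots. Conversely, if
  $\delta_-=\alpha-1-\delta_+$, then
  \[
    0=\sin\pi(\ah-\delta_+)-\sin\pi(a-\delta_+)
     =2\cos\pi\bigl(\tfrac\alpha2-\delta_+\bigr)\sin\tfrac\pi2(\ah-a).
  \]
  The cosine is positive because $\max(0,\alpha-1)<\delta_+<\min(1,\alpha)$.
  Hence $a=\ah$.
\end{proof}

\begin{example}\label{x:cauchy}
  For the Cauchy process, \eqref{e:roots} becomes $z\tan\pi z=k$. This can be confirmed
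  without Lemma~\ref{l:powers}. Here $L$ is the normal derivative of the harmonic
  extension to the upper half-plane. So the function
  $h(x)=\tRe(x+i0)^z=x_+^z+\cos(\pi z)x_-^z$ has $Lh(x)=z\sin(\pi z)x_-^{z-1}$, and
  $Lh=\omega h$ exactly when $z\tan\pi z=k$.

  Formula \eqref{e:olddelta} gives instead $\tan^2\pi\delta=\pi k$. Take $k=1/4$. Then
  $\delta_+=1/4$, whereas $\delta=\pi^{-1}\arctan(\sqrt\pi/2)\approx0.231$. For $r$
  between these numbers $v$ is finite, contrary to \cite{SWX}.

  The threshold obtained from \eqref{e:oldm} fails as well. It tends to infinity as
  $r\uparrow\delta$. Since $\sup_t(X^\dag_t)_+^\delta$ is integrable by
  \eqref{e:tail}, the expected gain from this threshold tends to zero. But for
  $K=1/2$ and $x=1$, stopping at once earns $1/2$.
\end{example}

\begin{remark}
  The discrepancy arises in the proposition entitled `Structure of $\xi$' in
  \cite[\S2]{SWX}. There, a path which survives its stay below zero is taken to
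  return with the same law as an unkilled path. However, survival and the return
  position are dependent. Let $R$ be the first passage time of $X$ above zero.
  Proposition~\ref{p:mart}(iii) with $u=0$ gives $\EE_{-1}[X_R^z;\,R<T]=\gamma(z)$.
  The survival probability $\gamma(0)=1-p$ agrees with \cite{SWX}. Independence would
  make $\gamma(z)$ equal to $1-p$ times the unkilled moment
  $\sin\pi a/\sin\pi(a-z)$. This is unbounded as $z\uparrow a$, whereas
  $\gamma(a)<\infty$.
\end{remark}

\section{Remark on a variant killing mechanism}\label{s:variant}

There is a model in which that independence holds by construction.
Fix $p\in(0,1)$ and discard the clock. Instead, whenever $X$ jumps from $(0,\infty)$
into $(-\infty,0)$, kill it with probability $p$, independently of everything else.
To make the definition complete, kill it also if it reaches zero, as a value or as a
left limit; until then the crossings do not accumulate. Let $X^\dag$ now denote this
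process.

\begin{theorem}\label{t:coin}
  For this process, Theorem~\ref{t:full} holds with $\delta_+=\delta$ given by
  \eqref{e:olddelta}, with $\delta_-=\alpha-1-\delta$, with $m$ given by
  \eqref{e:oldm}, and with $h_z$ defined using \eqref{e:coin} below. In particular, the
  main theorem of \cite{SWX} holds for it with the constants stated there.
\end{theorem}

\begin{proof}
  The process is strong Markov and has the scaling property. On functions vanishing
  at zero, its generator acts as $L$ does, except that values at negative points are
  multiplied by $1-p$ when seen from a positive point. By Lemma~\ref{l:powers},
  identity \eqref{e:key} holds for this generator when $\tRe z\in I=(a-1,a)$, with
  \begin{equation}\label{e:coin}
    \gamma(z)=\frac{\sin\pi a}{\sin\pi(a-z)},\qquad
    \psi(z)=C(z)\bigl[\sin\pi(\ah-z)-(1-p)\gamma(z)\sin\pi\ah\bigr].
  \end{equation}
  As before, $\gamma$ is positive on $I$ and bounded on vertical lines, and
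  $\psi\to-\infty$ at both ends of $I$. Also $\psi(0)=pC(0)\sin\pi\ah>0$ and
  $\psi(\alpha-1)=pC(0)\sin\pi a>0$. Nothing else about the killing was used for
  Propositions~\ref{p:mart} and~\ref{p:m}, the first two assertions of
  Lemma~\ref{l:roots}, or Theorem~\ref{t:full}. It remains to identify the constants.

  The positive zero $\delta$ of $\psi$ satisfies $\max(0,\alpha-1)<\delta<a$ and
  \[
    \sin\pi(a-\delta)\sin\pi(\ah-\delta)=(1-p)\sin\pi a\,\sin\pi\ah .
  \]
  Hence $\delta<\ah$ and $0<\alpha-2\delta<1$, and the product-to-sum formula gives
  \eqref{e:olddelta}. Together with the reflection formula, it also gives
  \[
    \psi(z)=C(z)\,\frac{\sin\pi(\delta-z)\sin\pi(\alpha-\delta-z)}{\sin\pi(a-z)}
    =\kappa(-z)\hat\kappa(z).
  \]
  So the other zero in $I$ is $\alpha-1-\delta$.

  The function $\kappa$ is holomorphic and zero-free on $\tRe z>-\delta$, and so is
  $\hat\kappa$ on $\tRe z>\alpha-1-\delta$. Their logarithms, chosen real on the real
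  axis, are $O(\log|z|)$ at infinity by Stirling's formula. Substitute
  $\log\psi(rw)=\log\kappa(-rw)+\log\hat\kappa(rw)$ in \eqref{e:m}. If $r>0$, close the
  contour to the left for the first term and to the right for the second. The only
  poles met are $w=0$ and $w=1$ in the first term, and they give
  $m=\kappa(0)/\kappa(-r)$. If $r<0$, the two terms exchange roles, and
  $m=\hat\kappa(0)/\hat\kappa(r)$.
\end{proof}

The exponent in \eqref{e:coin} is the one computed in \cite{SWX}. Its symmetric case
appears in \cite{KPV}, where the example is attributed to Watson.

\end{document}
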